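\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{applemma}{Lemma}
\renewcommand{\theapplemma}{A.\arabic{applemma}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\nh}[1]{\lVert#1\rVert_{\dot H^s}}
\newcommand{\nd}[1]{\lVert#1\rVert_{H^{-s}}}
\newcommand{\ip}[2]{\langle#1,#2\rangle_{\dot H^s}}

\begin{document}

\title[A short proof of HLS stability under bubbling]{A short proof of the stability of the Hardy--Littlewood--Sobolev inequality under bubbling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<s<n/2$ and $p=\frac{n+2s}{n-2s}$, and suppose that $u\in\dot H^s(\R^n)$ lies near a sum of $\nu$ weakly interacting Talenti bubbles. This note gives a short proof that, for suitable bubbles $U_1,\dots,U_\nu$,
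\[
\Big\|u-\sum_{i=1}^\nu U_i\Big\|_{\dot H^s}\le C
\begin{cases}
\Gamma&\text{if }2s<n<6s,\\
\Gamma|\log\Gamma|^{1/2}&\text{if }n=6s,\\
\Gamma^{p/2}&\text{if }n>6s,
\end{cases}
\]
where $\Gamma=\|(-\Delta)^su-|u|^{p-1}u\|_{H^{-s}}$. One energy argument covers all $n$ and $s$. It uses no finite-dimensional reduction, no weighted $L^\infty$ norms and no cut-off functions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Fix $0<s<n/2$ and put
\[
m=\frac{n-2s}{2},\qquad p=\frac{n+2s}{n-2s}.
\]
Let $\dot H^s=\dot H^s(\R^n)$ be the completion of $C_c^\infty(\R^n)$ in the norm $\nh{u}=\|(-\Delta)^{s/2}u\|_{L^2}$, and let $H^{-s}$ be its dual. In its Sobolev form, the Hardy--Littlewood--Sobolev (HLS) inequality reads
\begin{equation}\label{eq:sobolev}
S\|u\|_{L^{p+1}}\le\nh{u}.
\end{equation}
By a theorem of Lieb \cite{Lieb}, its extremizers are the multiples of the Talenti bubbles
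\[
U[z,\lambda](x)=c_{n,s}\Big(\frac{\lambda}{1+\lambda^2|x-z|^2}\Big)^m,\qquad z\in\R^n,\quad\lambda>0.
\]
We normalize $c_{n,s}$ so that every bubble solves $(-\Delta)^su=u^p$.

A sum of bubbles whose centers or scales are far apart nearly solves the same equation. A family $U_i=U[z_i,\lambda_i]$, $1\le i\le\nu$, is called \emph{$\delta$-interacting} if
\[
\min\Big(\frac{\lambda_i}{\lambda_j},\frac{\lambda_j}{\lambda_i},\frac1{\lambda_i\lambda_j|z_i-z_j|^2}\Big)\le\delta\qquad\text{for every pair }i\ne j.
\]
Struwe's compactness theorem \cite{Struwe} and its fractional counterparts (see \cite{PP} and \cite[Section 1]{CKW}) say that nonnegative approximate solutions of bounded energy are close to such sums. The stability problem asks how close, in terms of the residual
\[
\Gamma=\nd{(-\Delta)^su-|u|^{p-1}u}.
\]

For $s=1$, the answer was found by Ciraolo, Figalli and Maggi \cite{CFM} for one bubble, by Figalli and Glaudo \cite{FG} for several bubbles and $n\le5$, and by Deng, Sun and Wei \cite{DSW} for $n\ge6$. Aryan \cite[Theorem 1.5]{Aryan} extended these results to $s\in(0,1)$. De Nitti and K\"onig \cite{DK} obtained explicit constants for one bubble, and Chen, Kim and Wei \cite{CKW} treated several bubbles for all $s\in(0,n/2)$. To state the result, set $\zeta(0)=0$ and, for $t>0$,
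\[
\zeta(t)=\begin{cases}
t&\text{if }2s<n<6s,\\
t|\log t|^{1/2}&\text{if }n=6s,\\
t^{p/2}&\text{if }n>6s.
\end{cases}
\]

\begin{theorem}[Figalli--Glaudo, Deng--Sun--Wei, Aryan, Chen--Kim--Wei]\label{thm:main}
Given $n\ge1$, $0<s<n/2$ and $\nu\ge1$, there are constants $\delta,C>0$, depending only on $n,s,\nu$, with the following property. If $u\in\dot H^s(\R^n)$ satisfies
\begin{equation}\label{eq:hyp}
\Big\|u-\sum_{i=1}^\nu\tilde U_i\Big\|_{\dot H^s}\le\delta
\end{equation}
for some $\delta$-interacting family $(\tilde U_i)_{i=1}^\nu$, then one can find bubbles $U_1,\dots,U_\nu$ with
\[
\Big\|u-\sum_{i=1}^\nu U_i\Big\|_{\dot H^s}\le C\zeta(\Gamma).
\]
When $\nu=1$, the right-hand side can be replaced by $C\Gamma$.
\end{theorem}

The main theorem of \cite{Aryan} is the case $s\in(0,1)$.\footnote{The statement in \cite{Aryan} prints $\Delta u+u|u|^{p-1}$ for the residual. The quantity used in its proof is the one above.} Our purpose is to give a simpler proof. The rates are optimal for $\nu\ge2$ by \cite{DSW,CKW}, and we do not return to that question.

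\subsection{Proof Sketch and Comparison with Earlier Work}
As in all the papers above, we write $u=\sigma+\rho$, where $\sigma=\sum_iU_i$ is a nearest sum of bubbles. Define
\begin{equation}\label{eq:Q}
D_{ij}=\frac{\lambda_i}{\lambda_j}+\frac{\lambda_j}{\lambda_i}+\lambda_i\lambda_j|z_i-z_j|^2,\qquad
Q=\max_{i\ne j}D_{ij}^{-m},\qquad h=\sigma^p-\sum_{i}U_i^p,
\end{equation}
with $Q=0$ if $\nu=1$. We prove two inequalities,
\begin{equation}\label{eq:two}
\nh{\rho}\lesssim\Gamma+\zeta(Q),\qquad Q\lesssim\Gamma+\nh{\rho}^2.
\end{equation}
Since $p>1$, we have $\zeta(Q)^2=o(Q)$ in every dimension. Hence \eqref{eq:two} gives $Q\lesssim\Gamma$, and the theorem follows.

The earlier proofs take a longer route when $n\ge6s$. Deng, Sun and Wei observe that a direct use of H\"older's inequality leaves an error $Q^{2(p-1)}$, which cannot be absorbed in high dimensions (see Section 2 of the arXiv version of \cite{DSW}). They therefore construct a first approximation of $\rho$ by finite-dimensional reduction and bound it pointwise, with weights adapted to bubble towers and clusters. This construction is carried out with barriers in \cite{DSW,Aryan}, and with potential theory in \cite{CKW}, the most streamlined treatment known to us. Three observations make it unnecessary.

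Step (i). A conformal map makes any two bubbles concentric, with one equal to $U[0,1]$ and the other bounded by $CQ$ on all of $\R^n$. Hardy's inequality then reduces the sharp bound $\nd{h}\lesssim\zeta(Q)$ to a single radial integral. This is the only place where the three ranges of $n$ arise.

Step (ii). The pointwise inequality $0\le(\sigma^{p-1}-U_k^{p-1})U_k\le h$ compares the linearized operators at $\sigma$ and at $U_k$. Together with Step (i), it replaces all localization and commutator estimates. A weak limit then yields the first inequality in \eqref{eq:two}.

Step (iii). The nonlinear remainder in the equation is not quadratic in $\rho$ when $p<2$, but it becomes quadratic after multiplication by a bubble. Testing the equation against $\sum_kk\lambda_k\partial_{\lambda_k}U_k$, and using the inequality of Step (ii) once more, gives the second inequality in \eqref{eq:two}.

Several ingredients have precedents. The choice of $\sigma$ goes back to Bahri and Coron \cite{BC}. Inverting the linearized operator by weak limits is standard; compare \cite[Section 2]{CKW}. Testing against dilation modes, with errors quadratic in $\rho$ and with weights that increase with the scale, belongs to Bahri's theory of critical points at infinity \cite{Bahri}; see \cite{MM} for gradient lower bounds of this kind when $s=1$. Our expansion of $\int h\,\lambda_k\partial_{\lambda_k}U_k$ is a shortened form of \cite[Lemma 2.1]{DSW}. Step (i) places each pair in a situation like that of Wei and Wu \cite{WW}, whose bubbles are concentric from the start; Hardy's inequality plays the role of the embedding $H^1\subset L^2$ on their cylinder. Finally, the identity behind Step (ii) and the quadratic bound in Step (iii) both occur in work of Chen, Fan and Liao \cite{CFL} on a subcritical equation, where a pointwise correction is still used for small exponents. The contribution of this note is to show that these devices, combined with Step (i), suffice for the sharp theorem.

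\section{Proof in Every Dimension $n>2s$}

We first fix notation and deduce Theorem \ref{thm:main} from three propositions, which are proved in the subsections that follow. Two elementary lemmas are proved in the Appendix.

Implicit constants and smallness conditions depend only on $n,s,\nu$. Integrals are over $\R^n$ unless indicated, and $U=U[0,1]$. For a family $(U_i)_{i=1}^\nu$ we use $\sigma=\sum_iU_i$, the notation \eqref{eq:Q}, and
\[
Z_i^a=\lambda_i^{-1}\partial_{z_i^a}U_i\quad(1\le a\le n),\qquad
Z_i=Z_i^{n+1}=\lambda_i\partial_{\lambda_i}U_i=mU_i\,\frac{1-\lambda_i^2|x-z_i|^2}{1+\lambda_i^2|x-z_i|^2}.
\]
The map $(z,\lambda)\mapsto U[z,\lambda]^p$ is $C^1$ with values in $L^{(p+1)/p}\subset H^{-s}$. Hence $(z,\lambda)\mapsto U[z,\lambda]$ is $C^1$ with values in $\dot H^s$, and
\begin{equation}\label{eq:Z}
(-\Delta)^sZ_i^a=pU_i^{p-1}Z_i^a,\qquad |Z_i|\le mU_i,\qquad\nh{Z_i}\lesssim1.
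\end{equation}

Besides \eqref{eq:sobolev} and the compactness of $\dot H^s\hookrightarrow L^2_{\rm loc}$, we quote three classical facts. None of them involves more than one bubble.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:hardy} \emph{Hardy's inequality} \cite{Herbst}. For $\phi\in\dot H^s$ we have $\||x|^{-s}\phi\|_{L^2}\lesssim\nh{\phi}$.
\item\label{F:conf} \emph{Conformal invariance} \cite{Lieb,CFW}. Translations, the dilations $\phi\mapsto\lambda^m\phi(\lambda\,\cdot)$ and the Kelvin transform $K\phi(x)=|x|^{-2m}\phi(x/|x|^2)$ are isometries of $\dot H^s$.
\item\label{F:nondeg} \emph{Nondegeneracy} \cite{CFW,DPS}; see also \cite[Appendix A]{CKW}. If $\phi\in\dot H^s$ solves $(-\Delta)^s\phi=pU_i^{p-1}\phi$, then $\phi\in\operatorname{span}(Z_i^1,\dots,Z_i^{n+1})$. Indeed, after stereographic projection, $U^{1-p}(-\Delta)^s$ multiplies spherical harmonics of degree $l$ by $\prod_{j=0}^{l-1}\frac{2j+n+2s}{2j+n-2s}$, which equals $p$ only for $l=1$.
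\end{enumerate}

Write $u=\sigma+\rho$ and $f=(-\Delta)^su-|u|^{p-1}u$, so that $\Gamma=\nd{f}$. Then
\begin{equation}\label{eq:rho}
L\rho=f+h+N,
\end{equation}
where
\[
L=(-\Delta)^s-p\sigma^{p-1},\qquad N=|u|^{p-1}u-\sigma^p-p\sigma^{p-1}\rho.
\]
Fix an exponent $\theta=\theta(n,s)$ with
\[
1<\theta<\min\Big(2,\frac{p+1}2\Big).
\]
In particular $\theta<p$. With $w=\sigma+|\rho|$, Lemma \ref{lem:pointwise} gives $|N|\lesssim w^{p-2}\rho^2$. Therefore $|N|\lesssim w^{p-\theta}|\rho|^\theta$ and $\sigma|N|\lesssim w^{p-1}\rho^2$. If $\nh{\rho}\le1$, then $\|w\|_{L^{p+1}}\lesssim1$, and H\"older's inequality and \eqref{eq:sobolev} give
\begin{equation}\label{eq:N}
\nd{N}\lesssim\|N\|_{L^{(p+1)/p}}\lesssim\nh{\rho}^\theta,\qquad\int\sigma|N|\lesssim\nh{\rho}^2.
\end{equation}

In the next three statements, $(U_i)_{i=1}^\nu$ is any family for which $Q$ is sufficiently small.

\begin{proposition}\label{prop:h}
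We have $h\ge0$ and $\int h|\phi|\lesssim\zeta(Q)\nh{\phi}$ for all $\phi\in\dot H^s$.
\end{proposition}

\begin{proposition}\label{prop:L}
If $\phi\in\dot H^s$ and $\ip{\phi}{Z_i^a}=0$ for all $i$ and $a$, then $\nh{\phi}\lesssim\nd{L\phi}$.
\end{proposition}

\begin{proposition}\label{prop:Q}
If $u=\sigma+\rho$ with $\nh{\rho}\le1$, then $Q\lesssim\Gamma+\nh{\rho}^2$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:choice}, we can choose the bubbles so that $\nh{\rho}\le\delta$, $Q\lesssim\delta^m$, and $\rho$ is orthogonal to every $Z_i^a$. Equation \eqref{eq:rho}, together with \eqref{eq:N} and Proposition \ref{prop:h}, shows that $\Gamma\lesssim\delta+\zeta(Q)$. Thus $\nh{\rho}$, $Q$ and $\Gamma$ are all small when $\delta$ is small.

Apply Proposition \ref{prop:L} to \eqref{eq:rho}. By Proposition \ref{prop:h} and \eqref{eq:N},
\[
\nh{\rho}\lesssim\Gamma+\zeta(Q)+\nh{\rho}^\theta.
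\]
Since $\theta>1$, the last term can be absorbed, which leaves
\begin{equation}\label{eq:energy}
\nh{\rho}\lesssim\Gamma+\zeta(Q).
\end{equation}
For $\nu=1$ we have $Q=0$, and the proof is complete. For $\nu\ge2$, Proposition \ref{prop:Q} and \eqref{eq:energy} give $Q\lesssim\Gamma+\Gamma^2+\zeta(Q)^2$. As $\zeta(t)^2=o(t)$ when $t\to0$, it follows that $Q\lesssim\Gamma$. On $(0,1/e]$ the function $\zeta$ is increasing, while $\zeta(t)/t$ is nonincreasing and at least $1$. Hence the right-hand side of \eqref{eq:energy} is at most $C\zeta(\Gamma)$.
\end{proof}

\subsection{Reduction to Concentric Bubbles}
Call $T$ \emph{conformal} if it is a composition of the isometries in \ref{F:conf}. Such a map has the form $T\phi=|\det\nabla\Phi|^{1/(p+1)}\,\phi\circ\Phi$ for a M\"obius transformation $\Phi$. By a change of variables,
\begin{equation}\label{eq:invariance}
\int G(T\phi_1,\dots,T\phi_k)=\int G(\phi_1,\dots,\phi_k)
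\end{equation}
whenever $G\ge0$ is continuous and positively homogeneous of degree $p+1$.

\begin{lemma}\label{lem:concentric}
For every ordered pair of bubbles $(U_i,U_j)$ there is a conformal $T$ such that
\[
TU_i=U,\qquad TU_j=U[0,\eps],\qquad\text{where }0<\eps\le1\text{ and }\eps+\eps^{-1}=D_{ij}.
\]
In particular, $TU_j\le c_{n,s}\eps^m\lesssim D_{ij}^{-m}$ on all of $\R^n$.
\end{lemma}

\begin{proof}
Translations and dilations send bubbles to bubbles and preserve $D_{ij}$. The same is true of $K$. To see this, put $\mu=\lambda^{-1}+\lambda|z|^2$ and write
\begin{gather*}
U[z,\lambda](x)=c_{n,s}\big(\lambda|x|^2-2\lambda z\cdot x+\mu\big)^{-m},\\
D_{ij}=\lambda_i\mu_j+\lambda_j\mu_i-2(\lambda_iz_i)\cdot(\lambda_jz_j).
\end{gather*}
The first formula gives $KU[z,\lambda]=U[\lambda z/\mu,\mu]$; that is, $K$ exchanges $\lambda$ with $\mu$ and fixes $\lambda z$. By the second formula, $K$ preserves $D_{ij}$.

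Suppose that the centers differ, say $z_j-z_i=d\omega$ with $d>0$ and $|\omega|=1$. Translate them to $t\omega$ and $(t+d)\omega$, where $t>0$, and apply $K$. The new centers are
\[
\Big(t+\frac1{\lambda_i^2t}\Big)^{-1}\omega\qquad\text{and}\qquad\Big(t+d+\frac1{\lambda_j^2(t+d)}\Big)^{-1}\omega.
\]
They coincide if $\frac1{\lambda_i^2t}-\frac1{\lambda_j^2(t+d)}=d$. This equation has a solution, because its left-hand side tends to $+\infty$ as $t\to0$ and to $0$ as $t\to\infty$.

Once the centers coincide, a translation and a dilation turn the pair into $(U,U[0,\eps])$ for some $\eps>0$. If $\eps>1$, apply $K$, which fixes $U$ and replaces $\eps$ by $\eps^{-1}$. The invariance of $D_{ij}$ gives $\eps+\eps^{-1}=D_{ij}$, and so $\eps\le2/D_{ij}$.
\end{proof}

We record a first consequence. For $\tau\in\{1,\theta\}$ we have $2m(p+1-\tau)>m(p+1)=n$, so $U^{p+1-\tau}$ is integrable. By the lemma and \eqref{eq:invariance}, any two bubbles satisfy
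\begin{equation}\label{eq:pair}
\int U_i^{p+1-\tau}U_j^\tau\lesssim D_{ij}^{-m\tau}\int U^{p+1-\tau}\lesssim D_{ij}^{-m\tau},\qquad\tau\in\{1,\theta\}.
\end{equation}

\subsection{Energy Estimate of the Interaction Term $h$}

\begin{proof}[Proof of Proposition \ref{prop:h}]
If $\nu=1$, then $h=0$. Otherwise, by \eqref{eq:ph}, we have $h\ge0$, and it suffices to bound $\int U_i^{p-1}\min(U_i,U_j)|\phi|$ for each ordered pair $i\ne j$. Let $T$ be the map of Lemma \ref{lem:concentric} for this pair. Using \eqref{eq:invariance}, and then the Cauchy--Schwarz inequality, \ref{F:hardy} and \ref{F:conf}, we find
\begin{align*}
\int U_i^{p-1}\min(U_i,U_j)|\phi|&\lesssim\int U^{p-1}\min(U,Q)\,|T\phi|\\
&\lesssim\big\||x|^sU^{p-1}\min(U,Q)\big\|_{L^2}\nh{\phi}.
\end{align*}
Now $U^{p-1}\lesssim(1+|x|)^{-4s}$ and $U^p\lesssim|x|^{-n-2s}$. Let $R=Q^{-1/(n-2s)}$. Bound the minimum by $Q$ where $|x|\le R$, and by $U$ elsewhere. This gives
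\[
\int|x|^{2s}U^{2p-2}\min(U,Q)^2\lesssim Q^2+Q^2\int_1^Rr^{n-6s-1}\,dr+R^{-n-2s}.
\]
The integral in $r$ is $O(1)$ if $n<6s$, equals $\log R$ if $n=6s$, and is $O(R^{n-6s})$ if $n>6s$. These cases correspond to $p>2$, $p=2$ and $p<2$. Since $Q^2R^{n-6s}=R^{-n-2s}=Q^p$, the right-hand side is $O(\zeta(Q)^2)$ in each of them.
\end{proof}

\subsection{Invertibility of the Linearized Operator}

\begin{proof}[Proof of Proposition \ref{prop:L}]
If the statement fails, there are families $(U_{i,l})_{i=1}^\nu$, $l\in\mathbb N$, with $Q_l\to0$, and functions $\phi_l$ orthogonal to all $Z^a_{i,l}$, such that
\[
\nh{\phi_l}=1,\qquad\nd{L_l\phi_l}\to0.
\]
Testing $L_l\phi_l$ against $\phi_l$ shows that $p\int\sigma_l^{p-1}\phi_l^2\to1$. Since $\sigma_l^{p-1}\lesssim\sum_iU_{i,l}^{p-1}$, there is an index $i$ for which, along a subsequence,
\begin{equation}\label{eq:mass}
\int U_{i,l}^{p-1}\phi_l^2\gtrsim1.
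\end{equation}
All these properties are invariant under translations and dilations, so we may assume that $U_{i,l}=U$ for every $l$. After passing to a further subsequence, $\phi_l\rightharpoonup\phi$ in $\dot H^s$.

Any $\psi\in C_c^\infty(\R^n)$ satisfies $|\psi|\le C_\psi U$. By \eqref{eq:ph}, this implies $|(\sigma_l^{p-1}-U^{p-1})\psi|\le C_\psi h_l$. Proposition \ref{prop:h} now gives
\[
\Big|\ip{\phi_l}{\psi}-p\int U^{p-1}\phi_l\psi\Big|\le\nd{L_l\phi_l}\nh{\psi}+pC_\psi\int h_l|\phi_l|\longrightarrow0.
\]
Thus $(-\Delta)^s\phi=pU^{p-1}\phi$. The functions $Z^a_{i,l}$ no longer depend on $l$, so $\phi$ is orthogonal to them, and \ref{F:nondeg} forces $\phi=0$. Hence $\phi_l\to0$ in $L^2_{\rm loc}$. By H\"older's inequality and \eqref{eq:sobolev}, for every $r>0$,
\[
\limsup_{l\to\infty}\int U^{p-1}\phi_l^2\lesssim\|U\|_{L^{p+1}(\{|x|>r\})}^{p-1}.
\]
For large $r$ this contradicts \eqref{eq:mass}.
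\end{proof}

\subsection{Interaction Integral Estimate}

\begin{proof}[Proof of Proposition \ref{prop:Q}]
We may assume that $\nu\ge2$ and $\lambda_1\le\dots\le\lambda_\nu$. Set
\[
I_k=\sum_{j\ne k}\ip{Z_k}{U_j}=p\int U_k^{p-1}(\sigma-U_k)Z_k.
\]
We bound each $|I_k|$ from above, and then bound a combination of the $I_k$ from below.

\smallskip
Step 1. Let $E_k=h-pU_k^{p-1}(\sigma-U_k)$, so that $\int hZ_k=I_k+\int E_kZ_k$. Test \eqref{eq:rho} against $Z_k$. Since $\ip{\rho}{Z_k}=p\int U_k^{p-1}\rho Z_k$ by \eqref{eq:Z}, we obtain
\[
-I_k=f(Z_k)+\int NZ_k+p\int(\sigma^{p-1}-U_k^{p-1})\rho Z_k+\int E_kZ_k.
\]
Recall that $|Z_k|\le mU_k\le m\sigma$. Inequalities \eqref{eq:ph} and \eqref{eq:pE} therefore give
\[
|I_k|\lesssim\Gamma+\int\sigma|N|+\int h|\rho|+\sum_{i\ne j}\int U_i^{p+1-\theta}U_j^\theta.
\]
The last three terms are controlled by \eqref{eq:N}, Proposition \ref{prop:h} and \eqref{eq:pair}, respectively. Hence
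\begin{equation}\label{eq:upper}
|I_k|\lesssim\Gamma+\nh{\rho}^2+\zeta(Q)\nh{\rho}+Q^\theta\lesssim\Gamma+\nh{\rho}^2+\zeta(Q)^2+Q^\theta.
\end{equation}

\smallskip
Step 2. By Lemma \ref{lem:concentric}, any two bubbles satisfy $\ip{U_j}{U_k}=F(D_{jk})$, where $F$ is defined by
\[
F(\eps+\eps^{-1})=\int U^p\,U[0,\eps],\qquad0<\eps\le1.
\]
The function $F$ is $C^1$ on $(2,\infty)$, and applying $\eps\partial_\eps$ yields
\[
(\eps-\eps^{-1})F'(\eps+\eps^{-1})=m\,c_{n,s}\,\eps^m\int U^p\,\frac{1-\eps^2|x|^2}{(1+\eps^2|x|^2)^{m+1}}.
\]
As $\eps\to0$, the last integral tends to $\int U^p\in(0,\infty)$ by dominated convergence. Consequently
\begin{equation}\label{eq:F}
-F'(D)\gtrsim D^{-m-1}\qquad\text{for all large }D.
\end{equation}

For $j<k$ put $t=\lambda_k/\lambda_j\ge1$ and $X=\lambda_j\lambda_k|z_j-z_k|^2$. Then $D_{jk}=t+t^{-1}+X$, and
\[
\big(j\lambda_j\partial_{\lambda_j}+k\lambda_k\partial_{\lambda_k}\big)D_{jk}=(k-j)(t-t^{-1})+(j+k)X\ge D_{jk}-2.
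\]
Moreover, $\ip{Z_k}{U_j}=F'(D_{jk})\,\lambda_k\partial_{\lambda_k}D_{jk}$ whenever $j\neq k$. Since $Q$ is small, every $D_{jk}$ is large, and \eqref{eq:F} gives
\begin{equation}\label{eq:lower}
-\sum_{k=1}^\nu kI_k=-\sum_{j<k}F'(D_{jk})\big(j\lambda_j\partial_{\lambda_j}+k\lambda_k\partial_{\lambda_k}\big)D_{jk}\gtrsim\sum_{j<k}D_{jk}^{-m}\ge Q.
\end{equation}

Combining \eqref{eq:upper} and \eqref{eq:lower}, we get $Q\lesssim\Gamma+\nh{\rho}^2+\zeta(Q)^2+Q^\theta$. The last two terms are $o(Q)$ and can be absorbed.
\end{proof}

\section*{Appendix}

It remains to prove the two elementary lemmas used above. The first concerns real numbers only. The second is the usual choice of a nearest sum of bubbles, as in \cite[Appendix A]{BC}; of the estimates above, its proof uses only \eqref{eq:pair}.

\begin{applemma}\label{lem:pointwise}
For $1\le k\le\nu$, the following inequalities hold pointwise:
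\begin{gather}
|N|\lesssim(\sigma+|\rho|)^{p-2}\rho^2,\tag{A.1}\label{eq:pN}\\
0\le(\sigma^{p-1}-U_k^{p-1})U_k\le h\lesssim\sum_{i\ne j}U_i^{p-1}\min(U_i,U_j),\tag{A.2}\label{eq:ph}\\
U_k\big|h-pU_k^{p-1}(\sigma-U_k)\big|\lesssim\sum_{i\ne j}U_i^{p+1-\theta}U_j^\theta.\tag{A.3}\label{eq:pE}
\end{gather}
The sums run over ordered pairs.
\end{applemma}

\begin{proof}
Where $|\rho|\le\sigma/2$, inequality \eqref{eq:pN} is Taylor's formula. Elsewhere $|\rho|\le\sigma+|\rho|\le3|\rho|$, and each of the three terms of $N$ is $O(|\rho|^p)$.

The other two statements are trivial for $\nu=1$, so let $\nu\ge2$. The first two inequalities in \eqref{eq:ph} follow from the identity
\[
h=\sum_{k=1}^\nu(\sigma^{p-1}-U_k^{p-1})U_k,
\]
whose terms are nonnegative. At a given point, let $A\ge B$ be the two largest of the numbers $U_1,\dots,U_\nu$, counted with multiplicity. Then $A\le\sigma\le\nu A$ and $\sigma-A\le\nu B$. Hence $h\le\sigma^p-A^p\lesssim A^{p-1}B$, which completes \eqref{eq:ph}.

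We turn to \eqref{eq:pE}. If $U_k=A$, Taylor's formula gives
\[
\big|h-pU_k^{p-1}(\sigma-U_k)\big|\le\big|\sigma^p-A^p-pA^{p-1}(\sigma-A)\big|+\sum_{j\ne k}U_j^p\lesssim A^{p-2}B^2+B^p.
\]
Otherwise $U_k\le B$, and the left-hand side of \eqref{eq:pE} is at most $Bh+pB^p\sigma$. In both cases that left-hand side is $O(A^{p-1}B^2+AB^p)$. This is $O(A^{p+1-\theta}B^\theta)$, because $B\le A$ and $\theta<\min(2,p)$.
\end{proof}

\begin{applemma}\label{lem:choice}
Assume \eqref{eq:hyp} for a $\delta$-interacting family $\tilde U_i=U[\tilde z_i,\tilde\lambda_i]$, with $\delta$ small. Then there are bubbles $U_1,\dots,U_\nu$ such that $\rho=u-\sum_iU_i$ satisfies
\[
\nh{\rho}\le\delta,\qquad Q\lesssim\delta^m,\qquad\ip{\rho}{Z_i^a}=0\quad(1\le i\le\nu,\ 1\le a\le n+1).
\]
\end{applemma}

\begin{proof}
Minimize $\nh{u-\sum_iU[z_i,\lambda_i]}$, with each $(z_i,\lambda_i)$ ranging over the compact set
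\[
\mathcal B_i=\big\{(z,\lambda):\ \tilde\lambda_i|z-\tilde z_i|+|\log(\lambda/\tilde\lambda_i)|\le1\big\}.
\]
Let $(U_i)$ be a minimizer. Comparison with $(\tilde U_i)$ gives $\nh{\rho}\le\delta$.

For $i\ne j$ and arbitrary parameters $(z_i,\lambda_i)\in\mathcal B_i$, $(z_j,\lambda_j)\in\mathcal B_j$, the scales are within a factor $e$ of $\tilde\lambda_i,\tilde\lambda_j$, and $|\tilde z_i-\tilde z_j|\le|z_i-z_j|+\tilde\lambda_i^{-1}+\tilde\lambda_j^{-1}$. It follows that $D_{ij}\gtrsim\tilde D_{ij}\ge\delta^{-1}$, where $\tilde D_{ij}$ refers to the pair $(\tilde U_i,\tilde U_j)$. In particular $Q\lesssim\delta^m$. By \eqref{eq:pair} with $\tau=1$, the $\dot H^s$ inner product of any two such bubbles is $O(\delta^m)$. Expanding the square therefore gives
\[
\sum_i\nh{U_i-\tilde U_i}^2\le\Big\|\sum_i(U_i-\tilde U_i)\Big\|_{\dot H^s}^2+C\delta^m\le4\delta^2+C\delta^m.
\]
On the compact set $\partial\mathcal B_i$, the function $(z,\lambda)\mapsto\nh{U[z,\lambda]-\tilde U_i}$ has a positive minimum. By translation and dilation, this minimum depends only on $n$ and $s$. For small $\delta$, the minimizing parameters thus lie in the interior of each $\mathcal B_i$. Differentiating $\nh{u-\sum_iU[z_i,\lambda_i]}^2$ with respect to them gives the orthogonality conditions.
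\end{proof}

\end{document}
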